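\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\setlist[enumerate,1]{label={\rm (\roman*)}}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bI}{{\bar\I}}
\newcommand{\iI}{\I^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\sc The multi--marginal Root embedding:\\ a short proof by forward construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
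\maketitle

\begin{abstract}
Cox, Ob{\l}\'oj and Touzi solved the $n$--marginal Skorokhod embedding problem for a
one-dimensional martingale diffusion by hitting times of barriers, which are the
stopping regions of a recursive sequence of optimal stopping problems. We give a short
and self-contained proof of their theorem for arbitrary centred marginals in convex
order. A barrier is built forwards on a time grid, by closing each level once the
expected local time there has reached the amount prescribed by the marginals. The
resulting potential is within an explicit error of the value function, and the theorem
follows as the mesh tends to zero. We use no prior existence result for barriers, no PDE,
no general theory of optimal stopping, and no approximation of the measures or of the
process. The optimality of the embedding follows in a few more lines.
\end{abstract}

\section{Introduction}

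Given a martingale diffusion $X$ and a law $\mu$, the Skorokhod embedding problem (SEP)
asks for a stopping time at which $X$ has law $\mu$; the survey of \cite{Obloj} describes
its many solutions. For Brownian motion, \cite{Root} showed that one may stop on first
entering a \emph{barrier}, a closed time--space set which is stable under moving forward
in time. \cite{Loynes} proved that this solution is unique, and \cite{Rost} that it
minimises the expectation of convex increasing functions of the stopping time.
\cite{CoxWang} and \cite{GOdR} identified the barrier with the contact set of an obstacle
problem.

\cite{COT} extended Root's solution to any finite sequence of marginals in convex order.
Their barriers are the stopping regions of iterated optimal stopping problems, in which
time runs backwards. Their proof begins with a study of the value functions. It then
treats finitely supported targets by induction on the number of atoms, and reaches
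general targets through two successive approximations, each of which requires control of
the stopping regions.

Other routes have been found since. \cite{BCH20} obtain the existence of multi--marginal
barriers from the monotonicity principle of \cite{BCH17}. For one marginal and general
Markov processes, \cite{GOZ} derive the optimal stopping representation from Rost's
theorem and potential theory, while \cite{BCGH} explain it by an elementary argument for
random walks. The work closest to ours is that of \cite{CoxGrass}, who give a more
concise derivation of the multi--marginal representation for Brownian motion. They take
existence from the monotonicity principle, prove the representation for random walks, and
pass to a Donsker limit. Recently, \cite{DengHuang} adapted the scheme of \cite{COT} to
constraints on the laws of the stopping times.

Our contribution is a direct proof of the full theorem of \cite{COT}. In passing from one
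marginal to the next, the expected local time to be spent at a level $x$ is known in
advance: it is the difference $g(x)$ of the two potentials. We inspect the process at the
times $0,\eps,2\eps,\dots$, and close for good every level whose budget $g(x)$ has been
used up. The barrier obtained in this way has two evident properties:
\begin{itemize}
\item on the barrier, the expected local time spent so far is at least $g$;
\item nowhere does it exceed $g$ by more than can be spent in one time step.
\end{itemize}
Up to this small excess, these are exactly the hypotheses of a verification argument for
the optimal stopping problem. The error is incurred once, and does not accumulate over
the steps. The stopped potential is therefore uniformly close to the value function,
about which we need to know nothing beyond its definition. Continuity of the value
function, the barrier property and the embedding all come out in the limit $\eps\to0$.

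We have not found this construction, with its two-sided estimate
(Proposition~\ref{prop:grid}), in the literature. The other ingredients have precedents,
although we prove all of them here. The reduction to one inductive step and the
inequality of Lemma~\ref{lem:reversal} are due to \cite{COT}. That the stopped potential
is frozen on the barrier is used by \cite{CoxWang}, \cite{GOdR} and \cite{BCGH}.
Lemma~\ref{lem:switch} is a case of Hunt's switching identity, and our proof is a
continuous-time form of the interpolation in \cite{BCGH}. The stability of hitting times
under small time shifts of a barrier goes back to \cite{Root} and \cite{Chacon}; see also
\cite{GOZ}. Choosing a stopping region step by step in time is a familiar device: see
\cite{Anulova} and \cite{EkstromJanson} for the inverse first-passage problem, and
compare the random walk solutions of \cite{CoxGrass}. Deducing optimality from a
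comparison of stopped potentials is the method of \cite{Rost} and \cite{GOdR}.

Sections~\ref{sec:defs} and~\ref{sec:main} contain the definitions and the main results,
and Section~\ref{sec:induction} isolates the inductive step. This step is prepared in
Section~\ref{sec:potentials} and proved in Sections~\ref{sec:grid} and~\ref{sec:limit}.
Two short appendices establish optimality and the switching identity.

\vspace{5mm}

\noindent{\bf Notation and Standing Assumptions:}
Let $\I$ be an interval whose interior $\iI$ contains $0$. We write $\bI$ for its closure
in $\re$ and $\partial\I:=\bI\setminus\iI$. The filtration satisfies the usual
hypotheses. Under $\p^x$, $x\in\bI$, the process $X$ is a continuous, time-homogeneous,
strong Markov martingale in $\bI$ started at $x$. It is constant after
$\zeta:=\inf\{t:X_t\in\partial\I\}$, and $d\langle X\rangle_t=\eta(X_t)^2dt$ before
$\zeta$, where $\eta$ is continuous and strictly positive on $\iI$. This covers the
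setting of \cite{COT}, with absorbing or inaccessible endpoints.

The initial law $\mu_0$ is centred, which always includes having a finite first moment,
and we abbreviate $\e:=\e^{\mu_0}$. The process $X$ is then also a $\p^{\mu_0}$-martingale
(see \eqref{eq:integrable}), so $\{X_\theta:\theta\le T\}$ is uniformly integrable for
each finite $T$, where $\theta$ ranges over stopping times. We write $Y$ for the same
diffusion when it is to be read backwards in time, and $\T^t$ for the set of stopping
times $\tau\le t$. A stopping time $\theta\le\infty$ is called UI if
$X_{\cdot\wedge\theta}$ is uniformly integrable; $X_\theta$ then denotes the limit of this
process.

We use the following textbook facts; see \cite[Chapters IV--VI]{RevuzYor}. The local time
$L^x_t$ is continuous and non-decreasing in $t$, and grows only when the process is at
$x$. We set $L^x_t:=0$ for $t\le0$. Under $\p^{\mu_0}$ or any $\p^y$, Tanaka's formula
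and the occupation formula give
\begin{align}
 \e|X_\theta-x|&=\e|X_0-x|+\e[L^x_\theta]
   &&\text{for $\theta$ UI},\label{eq:tanaka}\\
 \int_0^{t\wedge\zeta}f(X_s)\,ds&=\int_{\iI}f(z)L^z_t\,\eta(z)^{-2}dz
   &&\text{for Borel $f\ge0$}.\label{eq:occupation}
\end{align}
Moreover, $X$ is a time-changed Brownian motion. So $\langle X\rangle_\infty<\infty$
a.s.\ on the event that $X$ converges. Also, since Brownian motion returns immediately to
its starting point, for any stopping time $\theta$ we have, a.s.\ on $\{\theta<\infty\}$,
\begin{equation}\label{eq:return}
 \inf\{t>\theta:X_t=X_\theta\}=\theta .
\end{equation}

\section{Barriers and the Skorokhod embedding problem}\label{sec:defs}

Let $\mu_0,\dots,\mu_n$ be centred probability measures on $\bI$. The problem we study is
\[
 {\rm SEP}(\mu_0,\dots,\mu_n):\quad
 \text{find UI stopping times }\sigma_1\le\dots\le\sigma_n
 \text{ with }X_{\sigma_k}\sim\mu_k\text{ under }\p^{\mu_0}.
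\]
The potential $U^\mu(x):=-\int|x-y|\,\mu(dy)$ is concave, and it determines $\mu$ through
$(U^\mu)''=-2\mu$. If $\mu$ is a centred law on $\bI$, then
\begin{equation}\label{eq:ends}
 U^\mu(x)=-|x|\ \text{ for }x\notin\iI,
 \qquad
 U^\mu(x)+|x|\to0\ \text{ as }|x|\to\infty .
\end{equation}
Two such laws are in convex order, $\alpha\preceq_{\rm cx}\beta$, exactly when
$U^\beta\le U^\alpha$.

For a closed set $\R\subset\re_+\times\bI$ and a stopping time $\sigma$, we define the
forward and backward hitting times
\[
 \sigma_\R(\sigma):=\inf\{t\ge\sigma:(t,X_t)\in\R\},
 \qquad
 \tau^t_\R:=\inf\{s\in[0,t]:(t-s,Y_s)\in\R\}\wedge t .
\]

\begin{definition}\label{def:barrier}
{\rm (i)} A \emph{barrier} is a closed set $\R\subset\re_+\times\bI$ which contains
$\{0\}\times\partial\I$, and which contains the ray $[t,\infty)\times\{x\}$ whenever it
contains $(t,x)$.\\
{\rm (ii)} Let $\xi$ be the law of $(\sigma,X_\sigma)$. The barrier $\R$ is
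\emph{$\xi$-regular} if, for each $(t,x)\notin\R$, adding the ray $[t,\infty)\times\{x\}$
to $\R$ changes $\sigma_\R(\sigma)$ with positive probability.
\end{definition}

By the strong Markov property, (ii) depends on $\sigma$ only through $\xi$. These are the
notions used by \cite{COT}, whose barriers live in $[0,\infty]\times\bI$. To recover that
convention, adjoin the line $\{\infty\}\times\bI$; this preserves closedness and changes
no hitting time.

\section{The multiple marginal Root solution: main results}\label{sec:main}

\subsection{Iterated optimal stopping and the barriers}

Put $\delta U^k:=U^{\mu_k}-U^{\mu_{k-1}}$, $u^0(t,x):=U^{\mu_0}(x)$ and $\sigma_0:=0$. For
$k=1,\dots,n$, define
\begin{align}
 u^k(t,x)&:=\sup_{\tau\in\T^t}
   \e^x\big[u^{k-1}(t-\tau,Y_\tau)+\delta U^k(Y_\tau)\ind_{\{\tau<t\}}\big],
   \label{eq:uk}\\
 \R^k&:=\big\{(t,x)\in\re_+\times\bI:u^k(t,x)-u^{k-1}(t,x)=\delta U^k(x)\big\},\\
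 \sigma_k&:=\sigma_{\R^k}(\sigma_{k-1}),
\end{align}
and let $\xi^k$ be the law of $(\sigma_k,X_{\sigma_k})$ under $\p^{\mu_0}$. That these
objects are well defined is part of the following statement, which is Theorem~3.1 of
\cite{COT}.

\begin{theorem}\label{thm:main}
Suppose that $\mu_0\preceq_{\rm cx}\dots\preceq_{\rm cx}\mu_n$ are centred laws on $\bI$.
Then $(\sigma_1,\dots,\sigma_n)$ solves ${\rm SEP}(\mu_0,\dots,\mu_n)$. For each
$k=1,\dots,n$, the set $\R^k$ is a $\xi^{k-1}$-regular barrier, and
\[
 u^k(t,x)=-\e|X_{t\wedge\sigma_k}-x|,\qquad t\ge0,\ x\in\bI .
\]
\end{theorem}

\subsection{Optimality}

The same tools yield Theorem~3.2 of \cite{COT}; the argument is in
Appendix~\ref{app:optimal}.

\begin{theorem}\label{thm:optimal}
In the setting of Theorem~\ref{thm:main}, let $(\rho_1,\dots,\rho_n)$ be any solution of
${\rm SEP}(\mu_0,\dots,\mu_n)$, and let $f:\re_+\to\re_+$ be non-decreasing. Then
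\[
 \e\int_0^{\sigma_k}f(t)\,dt\le\e\int_0^{\rho_k}f(t)\,dt,\qquad k=1,\dots,n .
\]
\end{theorem}

\section{The inductive step}\label{sec:induction}

The \emph{stopped potential} of a stopping time $\rho$ is
\[
 v^\rho(t,x):=-\e|X_{t\wedge\rho}-x|,\qquad t\ge0,\ x\in\bI .
\]
It is jointly continuous and non-increasing in $t$, with $v^\rho(0,\cdot)=U^{\mu_0}$ and
$|v^\rho(t,x)|\le|x|+\e|X_t|$. If $\rho$ is UI, then $v^\rho(t,\cdot)$ decreases to the
potential of the law of $X_\rho$ as $t\to\infty$.

Let $\sigma$ be a UI stopping time with $X_\sigma\sim\alpha$, let $\xi$ be the law of
$(\sigma,X_\sigma)$, and let $\beta\succeq_{\rm cx}\alpha$ be a centred law on $\bI$. The
function
\[
 g:=U^\alpha-U^\beta
\]
is continuous and non-negative, and it vanishes on $\partial\I$ by \eqref{eq:ends}. We
consider the problem
\begin{equation}\label{eq:u}
 u(t,x):=\sup_{\tau\in\T^t}J_{t,x}(\tau),
 \qquad
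 J_{t,x}(\tau):=\e^x\big[v^\sigma(t-\tau,Y_\tau)-g(Y_\tau)\ind_{\{\tau<t\}}\big],
\end{equation}
and set
\[
 \ell:=v^\sigma-u,
 \qquad
 \R:=\{(t,x)\in\re_+\times\bI:\ell(t,x)=g(x)\}.
\]

\begin{theorem}\label{thm:step}
The set $\R$ is a $\xi$-regular barrier. The stopping time $\rho:=\sigma_\R(\sigma)$ is
UI, and it satisfies $X_\rho\sim\beta$ and $v^\rho=u$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\sigma_{k-1}$ is UI, that $X_{\sigma_{k-1}}\sim\mu_{k-1}$ and that
$u^{k-1}=v^{\sigma_{k-1}}$. All three hold for $k=1$. With $\sigma=\sigma_{k-1}$ and
$\beta=\mu_k$ we have $u=u^k$, $\R=\R^k$ and $\rho=\sigma_k$. Theorem~\ref{thm:step} then
gives the same three properties at rank $k$, and shows that $\R^k$ is a
$\xi^{k-1}$-regular barrier.
\end{proof}

\section{Stopped potentials and time reversal}\label{sec:potentials}

Time reversal enters only through the following classical symmetry. It concerns
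deterministic starting points, and is proved in Appendix~\ref{app:switch}.

\begin{lemma}\label{lem:switch}
For $x,y\in\bI$ and $t\ge0$, we have $\e^x|X_t-y|=\e^y|X_t-x|$. Equivalently, by
\eqref{eq:tanaka}, $\e^x[L^y_t]=\e^y[L^x_t]$.
\end{lemma}

In particular, $X$ is integrable under $\p^{\mu_0}$, because
\begin{equation}\label{eq:integrable}
 \e^y|X_t|=\e^0|X_t-y|\le|y|+\e^0|X_t| .
\end{equation}

\begin{lemma}\label{lem:reversal}
For any stopping time $\rho$, any $(t,x)\in\re_+\times\bI$ and any $\tau\in\T^t$,
\[
 v^\rho(t,x)\ge\e^x\big[v^\rho(t-\tau,Y_\tau)\big].
\]
Equality holds if $\rho=\sigma_\B(\sigma)$ and $\tau=\tau^t_\B$ for one and the same
barrier $\B$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $(\rho,X_\rho)$, restricted to $\{\rho<\infty\}$. We use the
strong Markov property at $t\wedge\rho$ with \eqref{eq:tanaka}, and then
Lemma~\ref{lem:switch}:
\begin{align*}
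 v^\rho(t,x)
 &=-\int\e^y|X_t-x|\,\mu_0(dy)+\int\e^y[L^x_{t-s}]\,\nu(ds,dy)\\
 &=\e^x\big[U^{\mu_0}(Y_t)\big]+\int\e^x[L^y_{t-s}]\,\nu(ds,dy).
\end{align*}
All terms are finite. Evaluating this formula at $(t-\tau,Y_\tau)$, and using the strong
Markov property of $Y$ at $\tau$, gives
\[
 \e^x\big[v^\rho(t-\tau,Y_\tau)\big]
 =\e^x\big[U^{\mu_0}(Y_t)\big]
  +\int\e^x\big[L^y_{t-s}-L^y_{\tau\wedge(t-s)}\big]\,\nu(ds,dy).
\]
Hence
\[
 v^\rho(t,x)-\e^x\big[v^\rho(t-\tau,Y_\tau)\big]
 =\int\e^x\big[L^y_{\tau\wedge(t-s)}\big]\,\nu(ds,dy)\ \ge0 .
\]
Now let $\rho=\sigma_\B(\sigma)$ and $\tau=\tau^t_\B$. As $\B$ is closed, it carries
$\nu$. Take $(s,y)\in\B$. If $Y_r=y$ at a time $r<t-s$, then $(t-r,Y_r)\in\B$ by the
barrier property, so $\tau\le r$. Thus $Y$ does not visit $y$ before $\tau\wedge(t-s)$,
and the last integral vanishes.
\end{proof}

For stopping times $\sigma\le\rho$, we write $\ell^\rho:=v^\sigma-v^\rho$. This continuous
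function vanishes at $t=0$. By \eqref{eq:tanaka}, it is the expected local time spent
between $\sigma$ and $\rho$, up to time $t$:
\begin{equation}\label{eq:ell}
 \ell^\rho(t,x)=\e\int_0^t\ind_{\{\sigma\le r<\rho\}}\,dL^x_r .
\end{equation}

\begin{lemma}\label{lem:ell}
Let $\sigma\le\rho$ be stopping times, $x\in\bI$ and $0\le s\le t$.
\begin{enumerate}
\item We have $0\le\ell^\rho(t,x)-\ell^\rho(s,x)\le\e|X_t-X_s|$.
\item If $X$ a.s.\ avoids $x$ during $[s\vee\sigma,\rho)$, then
$\ell^\rho(t,x)=\ell^\rho(s,x)$. This is the case when $\rho=\sigma_\B(\sigma)$ for a
barrier $\B$ containing $(s,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims follow from \eqref{eq:ell}. For the upper bound in (i), note that
$\e[L^x_t-L^x_s]=\e|X_t-x|-\e|X_s-x|\le\e|X_t-X_s|$.
\end{proof}

\section{Barriers updated on a time grid}\label{sec:grid}

We return to the setting of Theorem~\ref{thm:step} and fix $\eps>0$. Starting from
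$\B_0:=\emptyset$, we define closed sets recursively, for $j\ge0$, by
\[
 F_j:=\big\{x\in\bI:\ell^{\,\sigma_{\B_j}(\sigma)}(j\eps,x)\ge g(x)\big\},
 \qquad
 \B_{j+1}:=\B_j\cup\big([j\eps,\infty)\times F_j\big).
\]
The set $\R_\eps:=\bigcup_j\,[j\eps,\infty)\times F_j$ is a barrier, since the union is
locally finite and $F_0=\{g=0\}\supset\partial\I$. We put
\[
 \rho_\eps:=\sigma_{\R_\eps}(\sigma),\qquad
 v_\eps:=v^{\rho_\eps},\qquad
 \ell_\eps:=\ell^{\rho_\eps}=v^\sigma-v_\eps .
\]
The sets $\R_\eps$ and $\B_j$ agree strictly before time $j\eps$. Therefore
$\rho_\eps\wedge j\eps=\sigma_{\B_j}(\sigma)\wedge j\eps$, and so
$F_j=\{\ell_\eps(j\eps,\cdot)\ge g\}$. As $\ell_\eps$ is non-decreasing in time, we
obtain
\begin{equation}\label{eq:grid}
 (t,x)\in\R_\eps
 \quad\Longleftrightarrow\quad
 \ell_\eps\big(\eps\lfloor t/\eps\rfloor,x\big)\ge g(x).
\end{equation}
In particular, $\ell_\eps\ge g$ on $\R_\eps$. The error will be measured by
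\[
 \omega_T(\eps):=\sup\big\{\e|X_t-X_s|:0\le s\le t\le T,\ t-s\le\eps\big\}.
\]
This tends to $0$ with $\eps$, because $t\mapsto X_t$ is continuous in $L^1$.

\begin{prop}\label{prop:grid}
For every $T<\infty$, we have on $[0,T]\times\bI$
\[
 \ell_\eps\le g+\omega_T(\eps)
 \qquad\text{and}\qquad
 \ell\le\ell_\eps\le\ell+\omega_T(\eps).
\]
\end{prop}

\begin{proof}
Fix $(t,x)\in[0,T]\times\bI$.

\noindent{\bf 1.} Let $s$ be the last grid time in $[0,t]$ with $\ell_\eps(s,x)\le g(x)$;
the time $0$ qualifies. If $s+\eps\le t$, then $(s+\eps,x)\in\R_\eps$ by \eqref{eq:grid},
so $\ell_\eps(\cdot,x)$ is constant after $s+\eps$ by Lemma~\ref{lem:ell}(ii). Whether or
not this occurs, Lemma~\ref{lem:ell}(i) gives
\[
 \ell_\eps(t,x)=\ell_\eps\big(t\wedge(s+\eps),x\big)\le g(x)+\omega_T(\eps).
\]

\noindent{\bf 2.} For any $\tau\in\T^t$, Lemma~\ref{lem:reversal} states that
\begin{equation}\label{eq:verify}
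 v_\eps(t,x)\ge\e^x\big[v^\sigma(t-\tau,Y_\tau)-\ell_\eps(t-\tau,Y_\tau)\big].
\end{equation}
The term $\ell_\eps(t-\tau,Y_\tau)$ vanishes on $\{\tau=t\}$, and by Step~1 it is at most
$g(Y_\tau)+\omega_T(\eps)$ on $\{\tau<t\}$. Hence
$v_\eps(t,x)\ge J_{t,x}(\tau)-\omega_T(\eps)$. Taking the supremum over $\tau$ yields
$v_\eps\ge u-\omega_T(\eps)$, that is, $\ell_\eps\le\ell+\omega_T(\eps)$.

\noindent{\bf 3.} For $\tau=\tau^t_{\R_\eps}$ there is equality in \eqref{eq:verify}. On
$\{\tau<t\}$, the point $(t-\tau,Y_\tau)$ lies in $\R_\eps$, where $\ell_\eps\ge g$. Hence
$v_\eps(t,x)\le J_{t,x}(\tau)\le u(t,x)$, that is, $\ell\le\ell_\eps$.
\end{proof}

\section{The passage to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We let $\eps\to0$ along a sequence.

\medskip
\noindent{\bf 1.} \emph{$\R$ is a barrier.} By Proposition~\ref{prop:grid},
$\ell_\eps\to\ell$ uniformly on each $[0,T]\times\bI$. Thus $\ell$ is continuous and
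non-decreasing in $t$, and $0\le\ell\le g$. Since $g=0$ on $\partial\I$, it follows that
$\R=\{\ell\ge g\}$ is a barrier.

\medskip
\noindent{\bf 2.} \emph{$\rho_\eps\to\rho$ a.s., and $u=v^\rho$.} Fix a path, and suppose
that $\rho_\eps\to t<\infty$ along a subsequence. Then $t\ge\sigma$. Passing to the limit
in $\ell_\eps(\rho_\eps,X_{\rho_\eps})\ge g(X_{\rho_\eps})$ gives $(t,X_t)\in\R$, so
$\rho\le t$. This shows that $\liminf\rho_\eps\ge\rho$.

Conversely, suppose that $\rho<\infty$, and let $t>\rho$ be a time with $X_t=X_\rho$. If
$\eps\le t-\rho$, then $\eps\lfloor t/\eps\rfloor\ge\rho$, and so
\[
 \ell_\eps\big(\eps\lfloor t/\eps\rfloor,X_t\big)
 \ge\ell_\eps(\rho,X_\rho)\ge\ell(\rho,X_\rho)=g(X_t).
\]
By \eqref{eq:grid}, $(t,X_t)\in\R_\eps$, whence $\rho_\eps\le t$. By \eqref{eq:return},
$t$ may be taken arbitrarily close to $\rho$. Thus $\limsup\rho_\eps\le\rho$ a.s.

For fixed $t$, the variables $X_{t\wedge\rho_\eps}$ are uniformly integrable, so
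$v_\eps\to v^\rho$ pointwise. As also $v_\eps\to u$, we conclude that $u=v^\rho$ and
$\ell=\ell^\rho$.

\medskip
\noindent{\bf 3.} \emph{$\rho$ is UI.} We have
$v^\rho=v^\sigma-\ell\ge U^\alpha-g=U^\beta$. In other words,
\[
 \e|X_{t\wedge\rho}-x|\le\int|y-x|\,\beta(dy)
\]
for $x\in\bI$, and the same holds for $x\notin\bI$ by \eqref{eq:ends}. Averaging over
$x=\pm K$ and subtracting $K$ gives
\[
 \sup_t\e\big[(|X_{t\wedge\rho}|-K)^+\big]\le\int(|y|-K)^+\beta(dy).
\]
The right-hand side tends to $0$ as $K\to\infty$, which is uniform integrability.

\medskip
\noindent{\bf 4.} \emph{$X_\rho\sim\beta$.} The law $\gamma$ of $X_\rho$ is centred, by
Step~3. Put $h:=U^\gamma-U^\beta$. By \eqref{eq:ends}, $h$ vanishes outside $\iI$ and at
infinity, while
\begin{equation}\label{eq:h}
 h(x)=g(x)-\lim_{t\to\infty}\ell(t,x)\ge0,\qquad x\in\bI .
\end{equation}
On $\{\rho<\infty\}$ we have $\ell(\rho,X_\rho)=g(X_\rho)$, so $h(X_\rho)=0$. On
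$\{\rho=\infty\}$ the path converges, so $\langle X\rangle_\infty<\infty$. Since $\eta$ is
continuous and positive on $\iI$, the limit lies in $\partial\I$, and again
$h(X_\rho)=0$.

Hence $\gamma$ does not charge the open set $\{h>0\}$. On any component of this set,
$U^\gamma$ is affine, so $h$ is convex; and $h$ tends to $0$ at both ends of the
component. Such a function cannot be positive. Therefore $h\equiv0$ and $\gamma=\beta$.

\medskip
\noindent{\bf 5.} \emph{$\R$ is $\xi$-regular.} Let $(t,x)\notin\R$. As $h\equiv0$,
\eqref{eq:h} gives $\ell^\rho(t,x)<g(x)=\lim_{s\to\infty}\ell^\rho(s,x)$. By
Lemma~\ref{lem:ell}(ii), $X$ visits $x$ during $[t\vee\sigma,\rho)$ with positive
probability. On this event, adding the ray $[t,\infty)\times\{x\}$ to $\R$ strictly
decreases the hitting time.
\end{proof}

\begin{remark}
Since $u=v^\rho$, the equality case of Lemma~\ref{lem:reversal} shows that $\tau^t_\R$
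attains the supremum in \eqref{eq:u}. Proposition~\ref{prop:grid} also gives a rate of
approximation. For Brownian motion it reads $0\le u-v_\eps\le\sqrt{2\eps/\pi}$ on all of
$\re_+\times\re$, whatever the measures and the initial stopping time $\sigma$.
\end{remark}

\appendix

\section{Proof of the optimality result}\label{app:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Put $\rho_0:=0$. By Lemma~\ref{lem:ell}(i), $v^{\rho_{k-1}}-v^{\rho_k}$ is non-decreasing
in time. It starts from $0$ and has limit $-\delta U^k$. So for every $\tau\in\T^t$,
Lemma~\ref{lem:reversal} gives
\[
 v^{\rho_k}(t,x)\ge\e^x\big[v^{\rho_k}(t-\tau,Y_\tau)\big]
 \ge\e^x\big[v^{\rho_{k-1}}(t-\tau,Y_\tau)+\delta U^k(Y_\tau)\ind_{\{\tau<t\}}\big].
\]
Comparing with \eqref{eq:uk}, we find by induction that
$v^{\rho_k}\ge u^k=v^{\sigma_k}$. By \eqref{eq:tanaka},
\[
 \e\big[L^x_{\sigma_k}-L^x_{t\wedge\sigma_k}\big]
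 =v^{\sigma_k}(t,x)-U^{\mu_k}(x)
 \le v^{\rho_k}(t,x)-U^{\mu_k}(x)
 =\e\big[L^x_{\rho_k}-L^x_{t\wedge\rho_k}\big].
\]
We integrate this over $\iI$ against $\eta(x)^{-2}dx$ and use \eqref{eq:occupation}. Every
barrier contains $\re_+\times\partial\I$, so $\sigma_k\le\zeta$, and we get
\[
 \e\big[(\sigma_k-t)^+\big]\le\e\big[(\rho_k\wedge\zeta-t)^+\big]
 \le\e\big[(\rho_k-t)^+\big],\qquad t\ge0 .
\]
We may take $f$ right-continuous. Then
$\int_0^sf(t)\,dt=f(0)s+\int_{(0,\infty)}(s-t)^+df(t)$, and the result follows from
Tonelli's theorem.
\end{proof}

\section{Proof of the switching identity}\label{app:switch}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $X$ and $Y$ be independent copies of the diffusion, started at $x$ and $y$, and write
$\mathbf{E}$ for the joint expectation. The function $\Phi(r,s):=\mathbf{E}|X_r-Y_s|$ is
continuous on $\re_+^2$. We must show that $\Phi(t,0)=\Phi(0,t)$.

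By \eqref{eq:tanaka} applied to $Y$, we have
$\Phi(p,s)-\Phi(p,0)=\e^x[\lambda(X_p)]$, where $\lambda(z):=\e^y[L^z_s]$. The function
$\lambda$ vanishes on $\partial\I$, because $|Y-z|$ is a martingale for
$z\in\partial\I$. So \eqref{eq:occupation} gives
\[
 \int_0^r\big(\Phi(p,s)-\Phi(p,0)\big)\,dp
 =\int_{\iI}\e^y[L^z_s]\,\e^x[L^z_r]\,\eta(z)^{-2}dz
 =\int_0^s\big(\Phi(r,q)-\Phi(0,q)\big)\,dq,
\]
where the second equality is the first with the roles of $X$ and $Y$ exchanged. We may
therefore define
\[
 \Psi(r,s):=\int_0^r\Phi(p,s)\,dp+\int_0^s\Phi(0,q)\,dq
 =\int_0^s\Phi(r,q)\,dq+\int_0^r\Phi(p,0)\,dp .
\]
The first expression shows that $\partial_r\Psi=\Phi$, and the second that
$\partial_s\Psi=\Phi$. Thus $\Psi$ is $C^1$ and constant on each segment $r+s=t$.
Differentiating $\Psi(t,0)=\Psi(0,t)$ in $t$ gives $\Phi(t,0)=\Phi(0,t)$.
\end{proof}

\end{document}
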